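\documentclass[a4paper,12pt,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vb}{\bar v}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{Hawking effect in BEC acoustic white holes with undulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phonon creation by a one dimensional BEC white hole is calculated for an arbitrary horizon profile and a stationary undulation of arbitrary amplitude in the supersonic region. Under one explicit nondegeneracy condition the thermal $1/\omega$ divergence is absent, and the zero frequency scattering matrix is an elementary function of the two asymptotic flows alone. For a small undulation we derive the crossover to the known results for a homogeneous interior. For a step the spectra are obtained exactly at all frequencies.
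\end{abstract}

\maketitle

\section*{Introduction}

A stationary black hole (BH) radiates because its interior supports states of negative energy, so that pairs can be created at no energy cost \cite{hawking}. The same mechanism operates for sound in a fluid that crosses the sonic point \cite{unruh}. In a Bose-Einstein condensate (BEC) it can be studied with a known short distance theory, and this is also true of the time reversed flow, the white hole (WH), in which a supersonic stream slows down to subsonic speed \cite{macher,wh}.

Balbinot, Fabbri and Mayoral \cite{bfm} calculated the low frequency emission of a WH with constant density and velocity $v_0$, whose sound speed jumps from $c_l<v_0$ to $c_r>v_0$. They found a flat spectrum outside the horizon and a thermal one inside,
\be\label{bfm}
n^{ur}_\omega\simeq\frac{c_r}{c_l}\frac{(v_0-c_l)^2}{(v_0+c_r)^2}\ ,\qquad
n^{3l}_\omega\simeq n^{4l}_\omega\simeq
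\frac{(c_r-v_0)(v_0^2-c_l^2)^{3/2}(c_r+c_l)}{2c_l(c_r+v_0)(c_r-c_l)}\,\frac1\omega\ .
\ee
Here $ur$ labels the exterior phonons, $3l$ the interior quanta of positive energy and $4l$ their negative energy partners. Smooth horizons were later treated at low frequency in the hydrodynamical approximation \cite{abfp}. Coutant and Weinfurtner \cite{cw} did so for general profiles with the full Bogoliubov dispersion, and again found the $1/\omega$ law.

In all these calculations the supersonic region is asymptotically homogeneous. Among stationary WHs this is exceptional. The flows with a given subsonic limit form a one parameter family, and in general their interior carries a periodic density wave, called an undulation \cite{bmp}. Moreover, the $1/\omega$ law makes the density fluctuations of a homogeneous interior grow in time \cite{wh}, and simulations show that a perturbed WH develops a macroscopic undulation or emits solitons \cite{mp}. One would therefore like to know what an undulating WH radiates.

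Busch, Michel and Parentani \cite{bmp} raised this question. They studied damped undulations of finite length numerically, and found that these can strongly reduce the coefficient of $1/\omega$. For the undamped, truly stationary flow they observed that an expansion in the amplitude fails, because it generates powers of the amplitude divided by $\omega$. They left that problem open and suggested the use of Bloch waves. Michel, Parentani and Robertson \cite{mpr} then calculated the effective temperature for small undulations of finite length in the Korteweg-de Vries model, and found that for long ones it no longer depends on the surface gravity.

In this paper we solve the stationary problem in the full Bogoliubov theory, with no expansion in the amplitude and no assumption on the shape of the horizon. Let $c_1<c_2$ be the extreme values of the sound speed in the undulation, $\vb$ the geometric mean of the extreme flow velocities, and $z=c_rg_l/g_r$, where $g_{l,r}$ are the interaction constants on the two sides. We shall find, under the nondegeneracy condition (\ref{sigma}) below, that as $\omega\to0$
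\be\label{main}
n^{ur}_\omega\to\frac{2z(\vb-c_1)(\vb-c_2)}{(c_1+c_2)(\vb+z)^2}\ ,\qquad
n^{3l}_\omega\to\frac{\vb^2-c_2^2}{c_2^2-c_1^2}\left(\frac{c_1+z}{\vb+z}\right)^2 ,
\ee
with $n^{4l}_\omega=n^{ur}_\omega+n^{3l}_\omega$. All three spectra are flat, and the surface gravity does not appear. Eqs. (\ref{main}) do not reduce to (\ref{bfm}) when $c_2\to c_1$. We shall derive formulas, uniform in amplitude and frequency when both are small, that connect the two results.

\section*{Stationary condensates with an undulation}

\subsection{General framework}

We set $\hbar=m=1$. The external potential $V(x)$ and the coupling $g(x)>0$ are piecewise continuous. They take constant values $V_l,g_l$ to the left of a finite interval and $V_r,g_r$ to its right, and are otherwise arbitrary. The condensate $\Psi_0=f\exp(i\int v\,dx-i\mu t)$ has density $n=f^2$ and constant current $J=nv>0$. The Gross-Pitaevskii equation reads
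\be\label{gp}
f''=\left[v^2+2(V+gn-\mu)\right]f\ .
\ee
Where $V$ and $g$ are constant we write $\tmu=\mu-V$. There the momentum flux
\be\label{Pi}
\Pi=\tfrac12f'^2+\tfrac12nv^2+\tmu n-\tfrac12gn^2
\ee
does not depend on $x$.

Consider a fluctuation with time dependence $e^{-i\omega t}$, $\omega>0$. Let $p$ be the variation of $f$, $\theta$ that of the phase, and $i\omega\chi$ that of the current. The mode functions of \cite{bfm} are $\phi,\varphi=p/f\pm i\theta$. Linearizing the continuity equation, the definition of the current and the Bernoulli equation, we obtain the Bogoliubov-de Gennes equations in the form
\be\label{bdg}
\chi'=2fp\ ,\qquad \theta'=\frac{i\omega\chi}{n}-\frac{2vp}{f}\ ,\qquad
p''=Up+2i\omega\left(\frac{v\chi}{f}-f\theta\right),
\ee
with $U=2(V-\mu)+6gn-3v^2$. The vector $y=(\chi,\theta,p,p')$ is continuous, also at jumps of $V$ and $g$. For any two solutions, eqs. (\ref{bdg}) imply that
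\be\label{cur}
\cJ(y_1,y_2)=-i\,(p_1^*p_2'-p_1'^*p_2)+\omega\,(\theta_1^*\chi_2+\chi_1^*\theta_2)
\ee
is independent of $x$. The quantity $\cJ(y,y)$ is the current associated with the norm density $n(|\phi|^2-|\varphi|^2)=-4f\,{\rm Im}(p^*\theta)$. Amplitudes $A$ will always refer to modes with current $\pm1$.

At $\omega=0$ the equation for $p$ decouples. In particular $p=0$, with arbitrary constants $\theta$ and $\chi$, is a solution on the whole line for every profile.

\subsection{Subsonic region}

For $x\to+\infty$ the flow tends to a homogeneous one, with density $n_r$ and velocity $v_r<c_r=\sqrt{g_rn_r}$. This is a saddle point of eq. (\ref{gp}), with exponents $\pm k_1$, $k_1=2\sqrt{c_r^2-v_r^2}$. The solutions that approach it form a family $f(x;\epsilon)$, analytic in the coefficient $\epsilon$ of $e^{-k_1x}$. We are free to shift and rescale this parameter. The function $p_0=\partial_\epsilon f$ is the decaying solution of $p''=Up$.

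Three solutions of (\ref{bdg}) are bounded on the right: the outgoing sound wave $y_u^r$, the incoming one $y_v^r$, and the decaying mode $y_+$. At infinity the sound waves have
\be\label{sound}
\theta=e^{ikx}\ ,\qquad \chi=\frac{n_rk}{\omega-v_rk}\,\theta=\pm Z_r\left[1+O(\omega^2)\right]\theta\ ,\qquad Z_r\equiv\frac{n_r}{c_r}\ ,
\ee
with the upper sign for $u$. The three solutions can be chosen analytic at $\omega=0$, where $y^r_{u,v}$ reduce to the constant solutions just mentioned (Appendix B). We write their general combination as
\be\label{gen}
y=\tfrac12(\theta_r+\chi_r/Z_r)\,y_u^r+\tfrac12(\theta_r-\chi_r/Z_r)\,y_v^r+\beta\,y_+\ .
\ee
At $\omega=0$ this is, for all $x$,
\be\label{zero}
p=\beta p_0\ ,\qquad \theta=\theta_r+\beta\int_x^\infty\frac{2vp_0}{f}\,dx\ ,\qquad
\chi=\chi_r-\beta\int_x^\infty2fp_0\,dx\ .
\ee
By (\ref{cur}) and (\ref{sound}) the amplitudes of the two sound waves are
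\be\label{Ar}
A^r_{u,v}=\sqrt{\frac{\omega}{2Z_r}}\,(Z_r\theta_r\pm\chi_r)\left[1+O(\omega^2)\right].
\ee

\subsection{Supersonic region}

In the left region, where we write $g$ for $g_l$, eq. (\ref{Pi}) gives
\be
n'^2=4(gn^3-2\tmu n^2+2\Pi n-J^2)=\frac4{g^2}(gn-c_1^2)(gn-c_2^2)(gn-\vb^2)\ ,
\ee
where
\be\label{sym}
2\tmu=c_1^2+c_2^2+\vb^2\ ,\qquad 2g\Pi=c_1^2c_2^2+\vb^2(c_1^2+c_2^2)\ ,\qquad gJ=c_1c_2\vb\ .
\ee
An undulation is a periodic (cnoidal) solution, $0<c_1<c_2<\vb$. The local sound speed $\sqrt{gn}$ oscillates between $c_1$ and $c_2$, and the velocity between $\vb c_2/c_1$ and $\vb c_1/c_2$. The homogeneous supersonic flow is the case $c_1=c_2=c_l$, $\vb=v_l$.

The fluctuations of a cnoidal wave are known. They are squared eigenfunctions of the Zakharov-Shabat problem, and were used by Bottman, Deconinck and Nivala to prove its stability \cite{bdn} (see also \cite{kam,mrp}, and \cite{zapata} for the use of soliton modes in analogue gravity). We need them in a local form, together with their currents. For a parameter $\lambda$ define
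\be
h=2\lambda^2+gn-\tmu\ ,\qquad s=(2\lambda+v)f\ ,\qquad \Delta=\omega^2+gf'^2\ .
\ee
By (\ref{Pi}) and (\ref{sym}), the combination $P(\lambda)=h^2-gs^2-gf'^2$ is independent of $x$:
\begin{align}
P(\lambda)&=(2\lambda^2-\tmu)^2-4gJ\lambda-2g\Pi\nonumber\\
&=\tfrac14\left[(2\lambda+\vb)^2-(c_2-c_1)^2\right]\left[(2\lambda-\vb)^2-(c_1+c_2)^2\right].\label{P}
\end{align}
The dispersion relation is $P(\lambda)=\omega^2$. To each root there corresponds a solution of (\ref{bdg}) which at every point is proportional to the vector
\be\label{mode}
\chi=hf'-i\omega s\ ,\quad f\theta=gf's-i\omega h\ ,\quad p=\Delta\ ,\quad
p'=gf'f''+i\omega\left[(2\lambda-v)h-2gfs\right].
\ee
For real $\lambda$ it is a propagating Bloch wave. Let $y_j$ be the solution that equals (\ref{mode}) at a reference point $x_0$, with $\lambda=\lambda_j$ real. Then
\be\label{orth}
\cJ(y_i,y_j)=\omega\,\Delta(x_0)\,P'(\lambda_j)\,\delta_{ij}\ .
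\ee
These statements are verified directly in Appendix A.

At $\omega=0$ the roots, in increasing order, are
\be\label{roots}
\lambda_3=\frac{c_1-c_2-\vb}{2}\ ,\quad \lambda_4=\frac{c_2-c_1-\vb}{2}\ ,\quad
\lambda_v=\frac{\vb-c_1-c_2}{2}\ ,\quad \lambda_u=\frac{\vb+c_1+c_2}{2}\ .
\ee
They are the Riemann invariants of Whitham's theory \cite{kam}. The four roots remain real and distinct for $\omega<\omega_{max}$, where $\omega_{max}^2$ is the local maximum of $P$. The signs of $P'$, and so of the currents, are $-,+,-,+$ in the order (\ref{roots}).

The norm density of (\ref{mode}) is $4\omega\Delta h$. Since $h^2\geq P$, the function $h$ has no zero on the three intervals of $\lambda$ where $P>0$. It is positive on the two unbounded ones. It is negative on the middle one, because at the endpoint $\lambda_v$, for $gn=c_1^2$, it equals $(c_1+c_2)(c_1-\vb)$. The group velocity is the current divided by the mean norm density. Hence $u$ and $v$ are incoming, $3$ and $4$ are outgoing, and $v$ and $4$ have negative norm. This is the pattern of \cite{bfm}, whose labels we have kept.

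\subsection{The matching at the horizon}

Continue the solution (\ref{gen}) through the horizon to $x_0$. By (\ref{orth}) its amplitudes in the interior are, up to signs,
\be\label{Al}
A_j^l=\frac{\cJ(y_j,y)}{\sqrt{\omega\Delta|P'(\lambda_j)|}}\ ,\qquad j=u,v,3,4\ .
\ee
The scattering matrix $S$ maps $(A_v^r,A_u^l,A_v^l)$ to $(A_u^r,A_3^l,A_4^l)$. Conservation of $\cJ$ gives $S^\dagger\eta S=\eta$ with $\eta={\rm diag}(1,1,-1)$. As in \cite{bfm}, the occupation numbers in the ``in'' vacuum are therefore
\be\label{occ}
n_\omega^{ur}=|S_{ur,vl}|^2\ ,\qquad n_\omega^{3l}=|S_{3l,vl}|^2\ ,\qquad
n_\omega^{4l}=n_\omega^{ur}+n_\omega^{3l}\ .
\ee

Let $C_j$ be the amplitudes (\ref{Al}) of $y_u^r$, rescaled to unit current, and $E_j$ those of $y_+$. The combination of these two solutions with coefficients $E_u$ and $-C_u$ has $vl$ as its only incoming wave. Thus, wherever the denominator is nonzero,
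\be\label{exact}
n_\omega^{ur}=\left|\frac{E_u}{C_vE_u-C_uE_v}\right|^2,\qquad
n_\omega^{3l}=\left|\frac{C_3E_u-C_uE_3}{C_vE_u-C_uE_v}\right|^2 .
\ee

If $V$ and $g$ have a single step at $x=0$, these formulas are explicit for all $\omega<\omega_{max}$. Indeed, eq. (\ref{mode}) then holds also for $x>0$, with $g_r$ and $V_r$. It gives $\chi'/\chi\to2i\omega/(2\lambda+v_r)$ at infinity, so the exterior mode of wave number $k$ has $\lambda=\omega/k-v_r/2$. Here $k$ is the outgoing or the decaying root of $(\omega-v_rk)^2=c_r^2k^2+k^4/4$. Taking $x_0=0$, the numbers $C_j$ and $E_j$ are products (\ref{cur}) of two vectors (\ref{mode}), normalized with (\ref{orth}). The normalization of $y_+$ cancels in (\ref{exact}). The spectra are algebraic functions of $\omega$, although the background is given by elliptic functions.

\subsection{The ``in'' scattering basis at low frequency}

We return to an arbitrary profile and fix an undulation, $c_1<c_2$. Our nondegeneracy condition is that the interior momentum flux is not stationary along the family of flows:
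\be\label{sigma}
\sigma\equiv\frac{d\Pi_l}{d\epsilon}=\left(f'p_0'-f''p_0\right)_{x_0}\neq0\ .
\ee
By analyticity it can fail only at isolated values of $\epsilon$, unless $\Pi_l$ is constant. For the step of \cite{bfm}, where $V_l+g_ln_r=V_r+g_rn_r$, eq. (\ref{Pi}) gives
\be
\sigma=(g_r-g_l)\,[n(0)-n_r]\,\partial_\epsilon n(0)\ .
\ee
On either side of the homogeneous solution, changing $\epsilon$ translates the exterior profile. So (\ref{sigma}) holds for every undulating flow of that model, except one with the minimum of a dark soliton exactly at the step.

Choose $x_0$ with $f'(x_0)\neq0$ and put $\beta=i\omega b$ in (\ref{gen}). By (\ref{zero}), at $x_0$ we have $\theta=\theta_r+O(\omega)$, $\chi=\chi_r+O(\omega)$ and $p,p'=O(\omega)$. In particular
\be
f'p'-f''p=i\omega\left[\sigma b+L(\theta_r,\chi_r)\right]+O(\omega^2)\ ,
\ee
where $L$ is a linear form that depends on the whole profile. We shall not need to calculate it. The modes (\ref{mode}) are
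\be
y_j=gf'\left(h/g,\ 2\lambda_j+v,\ f',\ f''\right)+O(\omega)\ .
\ee
Their last two components do not depend on $j$ at this order. Inserting them in (\ref{cur}) we get
\be\label{Q}
\cJ(y_j,y)=2\omega f'\,Q(\lambda_j)+O(\omega^2)\ ,\qquad Q(\lambda)=\theta_r\lambda^2+g\chi_r\lambda+\gamma\ ,
\ee
where $2\gamma=g\sigma b+gL+gv\chi_r+(gn-\tmu)\theta_r$.

The profile enters only through the constant term $\gamma$. Since $\sigma\neq0$, we may use $\gamma$ instead of $b$ as the third free parameter, and the profile then drops out. With $z=g_lZ_r$, and omitting a common factor $\sqrt{\omega/g}$, eqs. (\ref{Ar}) and (\ref{Al}) tend to
\be\label{A0}
A^r_{u,v}=\frac{z\theta_r\pm g\chi_r}{\sqrt{2z}}\ ,\qquad A_j^l=\frac{Q(\lambda_j)}{\sqrt{R_j}}\ ,
\ee
again up to signs. Here $R_j=|P'(\lambda_j)|/4$, that is
\begin{align}
R_u&=(c_1+c_2)(\vb+c_1)(\vb+c_2)\ ,& R_3&=(c_2-c_1)(\vb-c_1)(\vb+c_2)\ ,\nonumber\\
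R_v&=(c_1+c_2)(\vb-c_1)(\vb-c_2)\ ,& R_4&=(c_2-c_1)(\vb+c_1)(\vb-c_2)\ .
\end{align}

Each ``in'' mode is now a quadratic polynomial, fixed up to a factor by the absence of the other two incoming waves. The conditions $A_u^l=0$ and $A_v^l=0$ say that $\lambda_u$ and $\lambda_v$ are zeros of $Q$. The condition $A_v^r=0$ says that its zeros add up to $-z$. Therefore
\be
Q_{vr}=(\lambda-\lambda_u)(\lambda-\lambda_v)\ ,\quad
Q_{ul}=(\lambda-\lambda_v)(\lambda+\lambda_v+z)\ ,\quad
Q_{vl}=(\lambda-\lambda_u)(\lambda+\lambda_u+z)\ .
\ee
Using (\ref{roots}), their amplitudes are the following.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
& $|A^{in}|/(\vb+z)$ & $\sqrt{2z}\,A_u^r$ & $Q(\lambda_3)$ & $Q(\lambda_4)$\\ \hline
$vr$ & $1/\sqrt{2z}$ & $z-\vb$ & $(\vb-c_1)(\vb+c_2)$ & $(\vb+c_1)(\vb-c_2)$\\
$ul$ & $(c_1+c_2)/\sqrt{R_u}$ & $2z$ & $(\vb-c_1)(c_2-z)$ & $(\vb-c_2)(c_1-z)$\\
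$vl$ & $(c_1+c_2)/\sqrt{R_v}$ & $2z$ & $-(\vb+c_2)(c_1+z)$ & $-(\vb+c_1)(c_2+z)$
\end{tabular}
\end{center}
As $\vb+z>0$, the map from $(\theta_r,\chi_r,\gamma)$ to the incoming amplitudes is invertible at $\omega=0$. Hence $S$ is analytic there. All the quantities used are power series in $i\omega$ with real coefficients, so $|S_{ij}|^2$ is even in $\omega$. With rows $ur,3l,4l$ and columns $vr,ul,vl$ we arrive at
\be\label{S}
(\vb+z)^2|S_{ij}|^2=
\renewcommand{\arraystretch}{1.7}
\begin{pmatrix}
(\vb-z)^2 & \frac{2z(\vb+c_1)(\vb+c_2)}{c_1+c_2} & \frac{2z(\vb-c_1)(\vb-c_2)}{c_1+c_2}\\
\frac{2z(\vb-c_1)(\vb+c_2)}{c_2-c_1} & \frac{(\vb^2-c_1^2)(c_2-z)^2}{c_2^2-c_1^2} & \frac{(\vb^2-c_2^2)(c_1+z)^2}{c_2^2-c_1^2}\\
\frac{2z(\vb+c_1)(\vb-c_2)}{c_2-c_1} & \frac{(\vb^2-c_2^2)(c_1-z)^2}{c_2^2-c_1^2} & \frac{(\vb^2-c_1^2)(c_2+z)^2}{c_2^2-c_1^2}
\end{pmatrix}+O(\omega^2)\ .
\ee
By (\ref{occ}), the last column gives the spectra (\ref{main}).

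The result has a simple interpretation. A sound wave of unit current has a phase of order $\omega^{-1/2}$, but changes the momentum flux only by $O(\omega^{1/2})$. The decaying mode changes it by $\beta\sigma$. When $\sigma\neq0$ this restricts $\beta$ to $O(\omega^{1/2})$, so the undulation stays pinned to the horizon, and the fluctuations of phase and current cross the horizon unchanged. None of these three conditions refers to the profile.

It also follows that $p=O(\omega^{1/2})$ at fixed $x$ for every normalized ``in'' mode. The frequency integrand of the density correlation function is thus $O(\omega)$ in the vacuum, and stays bounded for incoming occupations of order $1/\omega$. The infrared divergence behind the growing checkerboard pattern of \cite{wh} is absent.

\subsection{Small undulations}

Suppose now that the member $\epsilon=0$ of the family has a homogeneous interior, with density $n_l$ and $v_l>c_l$. Put $k_0=2\sqrt{v_l^2-c_l^2}$ and $Z_l=n_l/c_l$. We scale $\epsilon$ and choose $x_0$ so that $p_0=\cos k_0(x-x_0)$ in the interior at $\epsilon=0$. Then
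\be
c_{1,2}=c_l\mp\sqrt g\,|\epsilon|+O(\epsilon^2)\ ,\qquad \vb=v_l+O(\epsilon^2)\ .
\ee
The profile will enter through two integrals, taken at $\epsilon=0$, which are equivalent to those of \cite{cw}:
\be
N=\int_{x_0}^\infty2fp_0\,dx\ ,\qquad \Theta=\int_{x_0}^\infty\frac{2vp_0}{f}\,dx\ .
\ee
We assume that $K\equiv N+Z_r\Theta\neq0$, and expand in $\delta=\omega+|\epsilon|$ with no restriction on the ratio $\omega/\epsilon$.

Move $x_0$ by $O(\epsilon)$, so that $f'(x_0)=0$. Dividing (\ref{mode}) by $-i\omega$ gives $y_j=(s,\,h/f,\,i\omega,\,\pi_j)$, with $\pi_j=2gfs-(2\lambda_j-v)h$. Eq. (\ref{Al}) becomes, up to a phase,
\be\label{crest}
\sqrt{\omega|P'(\lambda_j)|}\,A_j^l=i\pi_j\,p+\omega\left(s\theta+h\chi/f-p'\right).
\ee
By (\ref{zero}), the values of the solution (\ref{gen}) at $x_0$ are
\be\label{vals}
p\simeq\beta\ ,\qquad p'\simeq0\ ,\qquad\theta\simeq\theta_r+\beta\Theta\ ,\qquad\chi\simeq\chi_r-\beta N\ .
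\ee
The errors in the coefficients of $\beta$ are $O(\delta)$. Those in the coefficients of $\theta_r$ and $\chi_r$ are $O(\omega)$, because the constant solutions are exact at $\omega=0$ for every $\epsilon$. The total error in (\ref{vals}) is thus $O(M)$, with
\be
M=\omega|\theta_r|+\omega|\chi_r|+\delta|\beta|\ .
\ee

For $j=u,v$ we have $\lambda_j=v_l/2\pm c_l+O(\delta^2)$. Up to $O(\delta)$,
\be
s=2(v_l\pm c_l)f\ ,\qquad h=\pm2c_l(v_l\pm c_l)\ ,\qquad |P'|=8c_l(v_l\pm c_l)^2\ .
\ee
The identity $f''=2fh-(2\lambda-v)s$, which is eq. (\ref{gp}), and the dispersion relation give $s\pi_j=f''h-2f\omega^2$. Since $f''=-k_0^2\epsilon+O(\epsilon^2)$, it follows that $\pi_j=\mp k_0^2c_l\epsilon/f+O(\delta^2)$. Substituting in (\ref{crest}),
\be\label{Auv}
\sqrt{2\omega Z_l}\,A^l_{u,v}=Z_l(\omega\theta_r+\beta\Theta_\omega)\pm(\omega\chi_r-\beta N_\omega)+O(\delta M)\ ,
\ee
where $\Theta_\omega=\omega\Theta+2i\epsilon g$ and $N_\omega=\omega N+2i\epsilon v_l$.

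For $j=3,4$ write $\lambda=\ell-\vb/2$. Eq. (\ref{P}) gives
\be
k_0\ell_{3,4}=\mp\sqrt{\omega^2+\omega_g^2}+O(\delta^2)\ ,\qquad P'=2k_0^2\ell+O(\delta^2)\ ,\qquad
\omega_g\equiv k_0\sqrt g\,|\epsilon|\ .
\ee
Now $s=2f\ell-2v_l\epsilon$ and $h=2gf\epsilon-2v_l\ell$ up to $O(\delta^2)$, so that $\pi_j=-k_0^2\ell+O(\delta^2)$ and
\be\label{A34}
\sqrt{\omega|P'(\lambda_j)|}\,A^l_j=-ik_0^2\ell_j\,\beta+O(\delta M)\ ,\qquad j=3,4\ .
\ee

We impose $A_v^r=A_u^l=0$ and $A_v^l=1$, and take $(\omega\theta_r,\omega\chi_r,\delta\cdot\beta)$ as unknowns. The leading matrix of this system is bounded. Its determinant is a nonzero constant times $(N_\omega+Z_r\Theta_\omega)/\delta$, and
\be\label{wc}
N_\omega+Z_r\Theta_\omega=K(\omega+i\omega_c)\ ,\qquad \omega_c\equiv\frac{2(v_l+z)}{K}\,\epsilon\ .
\ee
The determinant is therefore bounded away from zero, and the remainders are relative corrections $O(\delta)$, uniformly in $\omega/\epsilon$. Solving,
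\be\label{sol}
\beta=\sqrt{\frac{\omega}{2Z_l}}\,\frac{Z_l+Z_r}{K(\omega+i\omega_c)}\,[1+O(\delta)]\ ,\qquad
A_u^r=\sqrt{\frac{Z_r}{Z_l}}\,\frac{N_\omega-Z_l\Theta_\omega}{K(\omega+i\omega_c)}+O(\delta)\ .
\ee
Together with (\ref{A34}) and (\ref{occ}), this yields the spectra
\begin{align}
n_\omega^{3l},\ n_\omega^{4l}&=T\,\frac{\sqrt{\omega^2+\omega_g^2}}{\omega^2+\omega_c^2}\,[1+O(\delta)]\ ,\label{cross1}\\
n_\omega^{ur}&=\frac{\nu_>\,\omega^2+\nu_<\,\omega_c^2}{\omega^2+\omega_c^2}+O(\delta)\ ,\label{cross2}
\end{align}
where
\be
T=\frac{k_0(Z_l+Z_r)^2}{4Z_lK^2}\ ,\qquad
\nu_>=\frac{Z_r}{Z_l}\left(\frac{N-Z_l\Theta}{N+Z_r\Theta}\right)^2,\qquad
\nu_<=\frac{z}{c_l}\left(\frac{v_l-c_l}{v_l+z}\right)^2 .
\ee

For $\omega\gg\omega_g,|\omega_c|$ we recover the emission of a homogeneous WH, namely $T/\omega$ inside and $\nu_>$ outside. The latter is the coefficient $|B|^2$ of \cite{cw}, whose effective velocity is $v_{\rm eff}^2=J\Theta/N$. For $\omega\to0$ we recover instead the small amplitude limit of (\ref{main}), since
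\be
\frac{T\omega_g}{\omega_c^2}=\frac{v_l^2-c_l^2}{4c_l\sqrt g\,|\epsilon|}\left(\frac{c_l+z}{v_l+z}\right)^2 .
\ee
The rate $\int n^{4l}_\omega\,d\omega/2\pi$ at which pairs are created below a fixed small frequency is infinite for $\epsilon=0$. By (\ref{cross1}) it now equals $(T/2\pi)\ln(1/|\epsilon|)+O(1)$.

Let us apply this to the step of \cite{bfm}, where $n_l=n_r=n$ and $v_l=v_r=v_0$. Here $p_0\propto e^{-k_1x}$ for $x>0$, which gives
\be
p_0(0)=\frac{k_0}{\sqrt{k_0^2+k_1^2}}\ ,\qquad N=2\sqrt{n\,(k_0^{-2}+k_1^{-2})}\ ,\qquad \Theta=\frac{v_0N}{n}\ .
\ee
With these values $T/\omega$ and $\nu_>$ are exactly the expressions (\ref{bfm}). In terms of the relative density excess at the step, $\rho=n(0)/n-1$, the new quantities are, to leading order,
\be
\omega_c=\rho\,\sqrt{c_r^2-v_0^2}\ \frac{v_0c_r+c_l^2}{v_0+c_r}\ ,\qquad
\omega_g=|\rho|\,c_l\sqrt{c_r^2-c_l^2}\ ,\qquad
\nu_<=\frac{c_lc_r(v_0-c_l)^2}{(v_0c_r+c_l^2)^2}\ .
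\ee
An arbitrarily small undulation thus changes the exterior emission at zero frequency by a finite amount. For $c_l=v_0/2$ and $c_r=2v_0$, for instance, it drops from $1/9$ to $4/81$.

The leading amplitudes (\ref{sol}) have a pole at $\omega=-i\omega_c$. It lies in the lower half plane for $\rho>0$, when the exterior is the tail of a so called shadow soliton. It lies in the upper half plane for $\rho<0$, the tail of a dark soliton. This agrees with the numerical finding of \cite{bmp} that only the first sign gives stable long undulations.

\subsection{White hole versus black hole emission}

Complex conjugation of $\Psi_0$ reverses the flow and turns our WH into a BH with the same density profile. The time reversal argument of \cite{macher,bfm} applies to Bloch waves as it does to plane waves, so the matrix $|S_{ij}|^2$ of the BH is the transpose of (\ref{S}). The Hawking flux in the BH exterior is then
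\be
{}^{BH}n_\omega^{ur}=|S_{4l,vr}|^2=\frac{2z(\vb+c_1)(\vb-c_2)}{(c_2-c_1)(\vb+z)^2}+O(\omega^2)\ .
\ee
An undulation removes the thermal divergence in this case too. The physical difference between the two flows lies in the direction of the modes $3$ and $4$. In a WH they leave the horizon, which can therefore generate the undulation. In a BH they approach it, and the undulation would have to be supplied from downstream.

\section*{Conclusions}

The known low frequency emission of a BEC WH, thermal inside and flat outside, belongs to the exceptional flows with a homogeneous interior. For undulating flows satisfying (\ref{sigma}) all the spectra are finite at zero frequency and are given by (\ref{main}). They depend on the asymptotic states alone, and are the same for a step as for a horizon many healing lengths wide. For a small undulation the thermal law survives above a frequency proportional to the amplitude, as described by (\ref{cross1}) and (\ref{cross2}). These formulas sum the powers of $\epsilon/\omega$ that obstructed the perturbative calculation in \cite{bmp}.

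Our results concern an exactly stationary undulation that fills the supersonic region, with the incoming Bloch modes in their vacuum. An undulation that is damped at a finite distance, as in \cite{bmp,mpr}, has a second scattering region where it ends, and poses a different problem. We have not proved dynamical stability. The scattering matrix does not depend on it, but its interpretation as a steady flux does.

It was concluded in \cite{bfm} that the thermal emission of a BEC WH is sensitive to dispersion and says little about gravitational WHs. We have found that at the lowest frequencies it is not even preserved by an arbitrarily small stationary deformation of the flow.

\appendix

\section{Modes of the undulation}

Take $V$ and $g$ constant, and put $a=2\lambda-v$ and $q=f\theta$. The background satisfies
\be\label{bg}
h'=2gff'\ ,\qquad s'=af'\ ,\qquad f''=2fh-as\ ,\qquad v'=-2vf'/f\ .
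\ee
Consider the first order system
\be\label{lax}
\chi'=2fp\ ,\qquad p'=2gf\chi-aq\ ,\qquad q'=ap\ ,
\ee
together with the algebraic conditions
\be\label{con}
i\omega\chi=sp-f'q\ ,\qquad i\omega p=gs\chi-hq\ ,\qquad i\omega q=hp-gf'\chi\ .
\ee
Call $r_\chi,r_p,r_q$ the right hand sides of (\ref{con}). Differentiating them with (\ref{bg}) and (\ref{lax}) gives $r_\chi'=2fr_p$, $r_p'=2gfr_\chi-ar_q$ and $r_q'=ar_p$, which is again the system (\ref{lax}). So (\ref{con}) holds everywhere if it holds at one point. The matrix on the right of (\ref{con}) has eigenvalues $0$ and $\pm i\sqrt P$. For $P=\omega^2\neq0$ the solution of (\ref{con}) is therefore unique up to a factor, and substitution shows that it is (\ref{mode}).

These solutions obey (\ref{bdg}). The first equation is common to both systems. The second follows from
\be
n\theta'=fq'-f'q=afp-f'q=i\omega\chi-2vfp\ .
\ee
For the third, (\ref{lax}) and (\ref{con}) give respectively
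\begin{align}
p''&=(4gn-a^2)p+2gf'\chi+v'q\ ,\nonumber\\
2i\omega(v\chi/f-q)&=\left[2v(2\lambda+v)-2h\right]p+2gf'\chi+v'q\ ,
\end{align}
and the difference is $(6gn-2\tmu-3v^2)p=Up$.

On a periodic background the line spanned by (\ref{mode}) is periodic, so the solution is multiplied by a constant over each period. For real $\lambda$ the system (\ref{lax}) conserves $|p|^2+|q|^2-g|\chi|^2$, which for (\ref{mode}) equals $2\omega^2\Delta>0$. The constant thus has modulus one.

Finally, for two real parameters $\lambda_i,\lambda_j$ the vectors (\ref{mode}) satisfy
\begin{align}
-i(p_i^*p_j'-p_i'^*p_j)&=\omega\Delta\left[a_ih_i+a_jh_j-2gf(s_i+s_j)\right],\nonumber\\
q_i^*\chi_j+\chi_i^*q_j&=\Delta\,(s_ih_j+s_jh_i)\ .
\end{align}
Inserting these in (\ref{cur}),
\be
\frac{\cJ(y_i,y_j)}{\omega\Delta}=2(\lambda_i+\lambda_j)(h_i+h_j)-4gn(\lambda_i+\lambda_j+v)
=\frac{P(\lambda_i)-P(\lambda_j)}{\lambda_i-\lambda_j}\ .
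\ee
For roots of $P=\omega^2$ this is (\ref{orth}). In particular the four modes are independent when $0<\omega<\omega_{max}$.

\section{Exterior modes near zero frequency}

For large $x$ write (\ref{bdg}) as $y'=[F+G(x)]y$, with $F$ constant and $G=O(e^{-k_1x})$. Both matrices are real polynomials in $i\omega$, and $G$ is analytic in $\epsilon$. For small complex $\omega$ the eigenvalues of $F$ lie within $k_1/10$ of $0,0,\pm k_1$. The two sound waves (\ref{sound}) and the decaying wave of $y'=Fy$ are real analytic in $i\omega$. If $y_0$ is one of them, define $y$ for $x\geq X$ by
\be
y(x)=y_0(x)+\int_X^xe^{F(x-\xi)}\Lambda\,G(\xi)y(\xi)\,d\xi-\int_x^\infty e^{F(x-\xi)}(1-\Lambda)\,G(\xi)y(\xi)\,d\xi\ .
\ee
For a sound wave, $\Lambda$ is the spectral projector of the eigenvalue near $-k_1$, and we use the norm $\sup e^{-k_1x/5}|y|$. For the decaying wave, $\Lambda=0$ and we use $\sup e^{4k_1x/5}|y|$. In both cases the integral operator has norm $O(e^{-k_1X})$, so the iteration converges uniformly when $X$ is large. Its limit solves (\ref{bdg}) and is real analytic in $i\omega$ and $\epsilon$. The same is true of its continuation to any finite $x$. At $\omega=0$ the matrix $G$ annihilates all vectors with $p=p'=0$, so the sound waves are then exactly the constant solutions used in (\ref{zero}).

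\end{document}
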